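\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ini}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

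\begin{document}

\title{Higher-kinded inductive types from W-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that strictly positive inductive types of every finite kind can be constructed from W-types. More precisely, a locally cartesian closed category with disjoint finite sums and W-types models every finite fragment of the simply typed $\lambda$-calculus of strictly positive type constructors. In these models, least fixed points of all kinds are initial algebras with respect to arbitrary natural transformations. For nested types, such as the bushes of Bird and Meertens, we also construct greatest fixed points, in arbitrary alternation with least ones. The proofs use no universe, quotient, choice principle or impredicativity. They apply in particular to setoids and to all toposes with a natural numbers object.
\end{abstract}

\maketitle

\section{Introduction}

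Much of the interest of W-types lies in the other inductive types that can be built from them. Dybjer~\cite{Dyb97} showed that, in extensional type theory, they represent the least fixed points of strictly positive operators on types. Abbott, Altenkirch and Ghani~\cite{AAG05} extended this to iterated least and greatest fixed points, and inductive families are treated in~\cite{GH04,AGHMM15}. A construction of W-types in a model, such as those of Moerdijk and Palmgren for toposes~\cite{MP00} or of Emmenegger for setoids~\cite{Emm21}, therefore brings all these types with it.

In these results the unknown of a fixed point equation is a type or a family of types. Functional languages also allow the unknown to be a type constructor, as in
\[
\mathsf{Bush}\,X\cong 1+X\times\mathsf{Bush}\,(\mathsf{Bush}\,X)
\qquad\text{and}\qquad
\Theta\,F\,X\cong F\,X+\Theta\,(\Theta\,F)\,X .
\]
The first is a nested type of Bird and Meertens~\cite{BM98}. In the second the unknown transforms constructors into constructors, and one may continue through all finite kinds. We prove in Theorem~\ref{thm:main} that W-types suffice for inductive definitions of every finite kind. As in~\cite{Emm21}, dependent W-types take the place of elimination into a universe.

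Two difficulties have no counterpart at the lowest kind. First, one cannot apply an operator to an approximation of its fixed point before knowing that this approximation is a functor. At higher kinds, functoriality is additional structure that has to be built together with the fixed point. Second, without a universe neither types nor functors can be defined by recursion.

We begin by ignoring functoriality. A constructor of kind $\kappa$ is represented by a family over a fixed type, whose elements are trees recording the uses made of each argument. Application is then a polynomial functor, and the underlying family of a least fixed point is a dependent W-type $W$. In Definition~\ref{def:C} we equip such families with functorial actions. To find the action on $W$, we cover $W$ by approximations indexed by well-founded trees. These approximations and their pullbacks over $W$ carry actions by recursion. The covering has a section, which need not be natural, and this is enough for actions and folds to descend to $W$.

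For unknowns that are functors between categories of families, like $\mathsf{Bush}$, we obtain more. Theorem~\ref{thm:nested} says that polynomial functors are closed under least and greatest fixed points of this kind, in any alternation. The operators involved need not preserve limits of chains, so the usual construction of final coalgebras is not available. We use a contraction on infinite trees instead.

Higher-kinded types have so far been justified by stronger means. Abel, Matthes and Uustalu~\cite{AMU05} define iteration at all finite kinds in the impredicative system $F^\omega$, and Matthes~\cite{Mat09} obtains an induction principle for nested types in an impredicative type theory. Johann and Polonsky~\cite{JP19} use transfinite colimits in locally presentable categories. Ghani, Malatesta and Nordvall Forsberg~\cite{GMN15} show that nested inductive types are containers by means of positive induction-recursion. Fu and Selinger~\cite{FS18} represent $\mathsf{Bush}$ by an inductive family, and recover its fold using types defined by recursion. Pradic and Price~\cite{PP26} study fixed points of certain endofunctors on containers, and a notion of container of higher kind is proposed in~\cite{AGT25}. We know of no earlier reduction to W-types that covers all kinds, or the alternating fixed points of Section~\ref{sec:nested}.

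Several of our tools are borrowed. The representation of constructors by families is in the tradition of Girard's normal functors~\cite{Gir88}, see also~\cite{FMLS21}. Approximations indexed by trees are used by Pitts and Steenkamp~\cite{PS21}, who need quotients and a weak choice principle where we have a split coequaliser. Section~\ref{sec:nested} uses the transfer of initial algebras along an adjunction~\cite{HJ98}, the metric on trees~\cite{AN80} and the idea of a corecursive algebra~\cite{CUV09}.

The models of Theorem~\ref{thm:main} are made of internal categories, chosen after fixing finitely many terms. Remark~\ref{rem:scope} comments on this. We do not construct greatest fixed points beyond the kinds of Section~\ref{sec:nested}, and the proofs have not been formalised.

Section~\ref{sec:prelim} collects facts on polynomial functors and trees. Section~\ref{sec:cont} defines the categories of constructors, and Section~\ref{sec:init} constructs initial algebras in them. Coinductive nested types are the subject of Section~\ref{sec:nested}.

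\section{Preliminaries}\label{sec:prelim}

We fix the setting in Section~\ref{ssec:setting}. In Section~\ref{ssec:trees} we code arities by trees, and in Section~\ref{ssec:small} we build the small supply of types that will stand in for a universe.

\subsection{The categorical setting}\label{ssec:setting}

Throughout, $\E$ is a \emph{Martin-L\"of category}~\cite{AAG05}, that is, a locally cartesian closed category with disjoint finite sums and W-types. We reason in its internal extensional type theory, always in an arbitrary context. A family of types over $I$ is called an \emph{$I$-family}. The maps between two $I$-families form a type, but the $I$-families themselves do not.

A \emph{polynomial functor} from $I$-families to $J$-families has the form
\[
P(X)_j=\sum_{s:S_j}\ \prod_{p:\mathsf{Pos}(s)}X_{i(s,p)} .
\]
We call $s$ a \emph{shape}, $\mathsf{Pos}(s)$ its \emph{arity}, and $p$ a \emph{position} of \emph{sort} $i(s,p)$. Functors of several variables are obtained by taking $I$ to be a sum. Polynomial functors preserve pullbacks and are closed under composition~\cite{GK13}. We rely on the following result.

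\begin{theorem}[\cite{GH04,AAG05,AGHMM15,Bas15}]\label{thm:known}
Every polynomial endofunctor has an initial algebra and a final coalgebra, both stable under change of context, and the former satisfies induction. If $P(X,Y)$ is polynomial, then so are $Y\mapsto\mu X.P(X,Y)$ and $Y\mapsto\nu X.P(X,Y)$. Their shapes are the trees in $\mu X.P(X,1)$ and $\nu X.P(X,1)$ respectively. A position is a node of the tree together with a $Y$-position at that node.
\end{theorem}

\subsection{Trees and coded polynomials}\label{ssec:trees}

An \emph{alphabet} is a family $(B_a)_{a:A}$ with distinguished letters of arities $0$, $1$ and $2$. Given an alphabet, put
\[
TX=\nu Y.\,X+\sum_{a:A}Y^{B_a}.
\]
This is the type of possibly infinite trees with leaves labelled in $X$. We write $\leaf(x)$ for a leaf, and $\nil$, $\delta t$ and $\langle t,t'\rangle$ for the nodes given by the distinguished letters. The tree $\nil$ has no leaves.

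By Theorem~\ref{thm:known}, $T$ is polynomial. The arity $L(t)$ of a tree $t$ is the type of finite paths from the root to a leaf, and $t(l)$ denotes the label of $l:L(t)$. Grafting makes $T$ a monad, as in~\cite{AAMV03}. We write $t[k]$ for the result of grafting along $k:X\to TY$. More generally, $t[l\mapsto t_l]$ is obtained by replacing each leaf $l$ with a tree $t_l$. Induction on paths gives a label-preserving bijection
\begin{equation}\label{eq:graft}
L(t[l\mapsto t_l])\cong\sum_{l:L(t)}L(t_l).
\end{equation}

\begin{definition}
For a $(J\times TI)$-family $S$ and an $I$-family $X$, define the $J$-family $S\cdot X$ by
\[
(S\cdot X)_j=\sum_{t:TI}S(j,t)\times\prod_{l:L(t)}X_{t(l)} .
\]
A polynomial functor is \emph{coded} if it comes with an isomorphism to some $S\cdot(-)$. When $I=J$, we write $\W(S)$ and $\M(S)$ for the initial algebra and the final coalgebra of $S\cdot(-)$.
\end{definition}

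To code a polynomial, it is enough to assign to each shape a tree whose labelled leaves correspond to its sorted positions.

\begin{lemma}\label{lem:coded}\leavevmode
\begin{enumerate}
\item Projections are coded, and so are the polynomials whose arities belong to the alphabet. Coded polynomials are closed under composition, under sums, and under products indexed by some $B_a$.
\item The functor $(S,X)\mapsto S\cdot X$ is coded.
\item If $P(\vec X,Y)$ is coded, there is a coded $P'$ with $P'(\vec X)\cdot Y\cong P(\vec X,Y)$, naturally in $\vec X$ and $Y$.
\item The functors $\W$ and $\M$ are coded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use a single leaf for a projection, and a node with leaves as children for an arity in the alphabet. For composition use~\eqref{eq:graft}. A shape of a sum keeps its tree. For a product, place the trees of the factors under the letter $a$.

(2) The shape $t$ over $j$ has one position of sort $(j,t)$ and one for each leaf of $t$. Assign to it $\langle\leaf(j,t),t\rangle$.

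(3) Let $s$ be a shape of $P$ over $j$, with tree $t$. Let $t^Y$ be $t$ with the $\vec X$-leaves replaced by $\nil$, and let $t^X$ be $t$ with the $Y$-leaves replaced by $\nil$. Make $s$ a shape of $P'$ over $(j,t^Y)$, with tree $t^X$. The isomorphism comes from $L(t)\cong L(t^X)+L(t^Y)$.

(4) By Theorem~\ref{thm:known}, a shape is a tree $w$ in $\W(1)$ or $\M(1)$, and its positions are its nodes. If $w$ has root $(j,t)$ and immediate subtrees $(w_l)_{l:L(t)}$, put
\[
\code(w)=\langle\leaf(j,t),\ t[l\mapsto\code(w_l)]\rangle .
\]
This is a recursion for $\W$ and a guarded corecursion for $\M$. By~\eqref{eq:graft} and induction on paths, the leaves of $\code(w)$ correspond to the nodes of $w$.
\end{proof}

\subsection{Small families}\label{ssec:small}

The next construction is a decoding by recursion, carried out with a dependent W-type.

\begin{lemma}\label{lem:V}
For every family $(E_c)_{c:C}$ there are a type $V$, a $V$-family $\El$, and elements $\sigma(c,f),\pi(c,f):V$ for $c:C$ and $f:E_c\to V$, such that
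\[
\El\,\sigma(c,f)\cong\sum_{e:E_c}\El(fe),\qquad
\El\,\pi(c,f)\cong\prod_{e:E_c}\El(fe).
\]
\end{lemma}

\begin{proof}
Let $V$ be the W-type with constructors $\sigma$ and $\pi$. Let $\El$ be the initial algebra of the following polynomial endofunctor on $V$-families. Over $\sigma(c,f)$ there is a shape for each $e:E_c$, with one position, of sort $fe$. Over $\pi(c,f)$ there is one shape, with a position of sort $fe$ for each $e:E_c$.
\end{proof}

A \emph{small} $I$-family is a map $I\to V$, regarded as a family through $\El$. Small $I$-families form a type. We always include the empty type among the $E_c$, so that $1$, and then each $E_c$, is small up to isomorphism. If the types of shapes and the arities of a polynomial are among the $E_c$, then it acts on small families, up to a specified isomorphism. Thus $V$ can be chosen so that finitely many given polynomials, possibly depending on parameters, preserve smallness, and finitely many given families are small.

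\section{Containers of higher kind}\label{sec:cont}

We describe the calculus of type constructors and interpret it by families in Section~\ref{ssec:calc}. Functorial actions are added in Section~\ref{ssec:actions}. Section~\ref{ssec:tracked} then deals with every term former except fixed points.

\subsection{Kinds and terms}\label{ssec:calc}

\emph{Kinds} and \emph{terms} are given by
\begin{align*}
\kappa&::=o_I\mid\kappa\to\kappa,\\
e&::=X\mid P(e_1,\dots,e_n)\mid\textstyle\sum_{d:D}e\mid\prod_{d:D}e\mid\lambda X{:}\kappa.\,e\mid e\,e'\mid\mu\,e\mid\nu\,e .
\end{align*}
Here $o_I$ is the kind of $I$-families, for $I$ an object of $\E$, and $P$ is any polynomial functor. The formers $P$, $\sum$ and $\prod$ apply to terms of base kind, and $P$ and $D$ may depend on the variables $d$ bound further out. Abstraction and application are typed as usual. If $e:\kappa\to\kappa$ then $\mu\,e:\kappa$, for every kind $\kappa$. The same rule holds for $\nu$ when $\kappa$ is a base kind. For instance, writing $o$ for $o_1$,
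\[
\Theta=\mu\,\lambda G.\,\lambda F.\,\lambda X.\ F\,X+G\,(G\,F)\,X\ :\ (o\to o)\to o\to o .
\]

Fix a finite set $\mathcal F$ of terms, closed under subterms. From now on we consider only the kinds occurring in $\mathcal F$ and their subkinds. Choose an alphabet containing the arities of the polynomials, and the index types of the products, that occur in $\mathcal F$. Define \emph{index types} by
\[
I_{o_J}=J,\qquad I_{\kappa\to\kappa'}=I_{\kappa'}\times TI_\kappa .
\]
An $I_{\kappa\to\kappa'}$-family $S$ thus sends an $I_\kappa$-family $X$ to the $I_{\kappa'}$-family $S\cdot X$. Lemma~\ref{lem:coded} has a clause for each term former. Hence it assigns to each $e:\kappa$ in $\mathcal F$, with variables of kinds $\vec\kappa$, a coded polynomial $P_e$ from tuples of $I_{\kappa_i}$-families to $I_\kappa$-families.

Finally, choose $V$ so that smallness is preserved by the $P_e$, by application, $\W$ and $\M$ at our finitely many kinds, and by sums indexed by the types $L(u)$ for $u:T1$. The alphabet and the polynomials $P_e$ do not depend on $V$.

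\subsection{Actions and strict maps}\label{ssec:actions}

\begin{definition}\label{def:C}
By induction on $\kappa$ we define an internal category $\C_\kappa$, in which each object $F$ has an underlying small $I_\kappa$-family $|F|$. At the same time we single out certain maps $\varphi:|F|\to|G|$ as \emph{strict}, each inducing a morphism $\bar\varphi:F\to G$.

Let $\kappa=\kappa_1\to\dots\to\kappa_n\to o_J$. For an $I_\kappa$-family $S$ and objects $X_i$ of $\C_{\kappa_i}$, write
\[
S(\vec X)=(\cdots(S\cdot|X_1|)\cdots)\cdot|X_n| .
\]
\begin{enumerate}
\item An \emph{action} on $S$ is a structure of functor on $\vec X\mapsto S(\vec X)$, from $\C_{\kappa_1}\times\dots\times\C_{\kappa_n}$ to $J$-families, such that
\begin{equation}\label{eq:action}
S(\bar\varphi_1,\dots,\bar\varphi_n)=S\cdot\varphi_1\cdots\varphi_n
\end{equation}
for all strict maps $\varphi_1,\dots,\varphi_n$.
\item An object $F$ of $\C_\kappa$, or \emph{container of kind $\kappa$}, is a small family $|F|$ with an action. We write $F(\vec X)$ for $|F|(\vec X)$.
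\item A morphism $F\to G$ is a natural transformation $F(\vec X)\to G(\vec X)$.
\item A map $\varphi:|F|\to|G|$ is strict if the maps $\varphi(\vec X):F(\vec X)\to G(\vec X)$ are natural in $\vec X$. They then form the morphism $\bar\varphi$.
\end{enumerate}
\end{definition}

All quantifiers in this definition range over types, so the objects and morphisms of $\C_\kappa$ do form types. For $n=0$ we get the category of small $J$-families, in which every map is strict. Hence a container of kind $o_I\to o_J$ acts as the polynomial functor that it codes. At higher kinds the action is extra structure, since a natural transformation between polynomial functors may copy or discard positions.

A family with an action and a specified isomorphism to a small family gives a container by transport. We suppress such isomorphisms, and we often write $\varphi$ for $\bar\varphi$.

For $F$ in $\C_{\kappa\to\kappa'}$ and $X$ in $\C_\kappa$, let $FX$ be the family $|F|\cdot|X|$ with the action of $F$ in the remaining arguments.

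\begin{lemma}\label{lem:app}\leavevmode
\begin{enumerate}
\item Application is a functor $\C_{\kappa\to\kappa'}\times\C_\kappa\to\C_{\kappa'}$. Its transpose, from $\C_{\kappa\to\kappa'}$ to the internal functor category $[\C_\kappa,\C_{\kappa'}]$, is full and faithful.
\item If $\psi:|F|\to|G|$ and $\varphi:|X|\to|Y|$ are strict, then $\psi\cdot\varphi$ is strict and induces the application of $\bar\psi$ to $\bar\varphi$.
\item Every family $(X_l)_{l:L(u)}$ in $\C_\kappa$ has a coproduct, with underlying family $\sum_l|X_l|$. The injections are strict, and so is the copairing of strict maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Morphisms $\alpha:F\to G$ and $f:X\to Y$ are sent to the transformation with components $G(f,\id)\circ\alpha_{X,\vec Z}$. The transpose is full and faithful because a family of maps $F(X,\vec Z)\to G(X,\vec Z)$ is natural exactly when it is natural in $X$ and in $\vec Z$ separately.

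(2) By~\eqref{eq:action}, the map $(\psi\cdot\varphi)(\vec Z)$ equals $G(\bar\varphi,\id)\circ\bar\psi_{X,\vec Z}$.

(3) The functor $S\mapsto S(\vec X)$ preserves sums, so we may let morphisms act on each summand separately.
\end{proof}

\subsection{Tracked functors}\label{ssec:tracked}

\begin{definition}
An internal functor $\Phi:\C_{\kappa_1}\times\dots\times\C_{\kappa_m}\to\C_\kappa$ is \emph{tracked} by a coded polynomial $P$ if
\begin{enumerate}
\item $|\Phi\vec X|=P(|X_1|,\dots,|X_m|)$, up to a specified isomorphism, and
\item for all strict $\varphi_1,\dots,\varphi_m$, the map $P(\vec\varphi)$ is strict and induces $\Phi(\bar\varphi_1,\dots,\bar\varphi_m)$.
\end{enumerate}
\end{definition}

Projections are tracked, tracked functors compose, and application is tracked by Lemma~\ref{lem:app}. At base kinds all maps are strict. Hence the formers $P$, $\sum$ and $\prod$ of $\mathcal F$, computed on families, take tracked functors to tracked functors.

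\begin{lemma}\label{lem:abs}
Let $\Phi(\vec X,Y)$ be tracked by $P$, with $Y$ of kind $\kappa$ and values of kind $\kappa'$. Suppose that the polynomial $P'$ of Lemma~\ref{lem:coded}(3) preserves smallness. Then $P'$ tracks a functor $\Lambda\Phi$ into $\C_{\kappa\to\kappa'}$ such that $(\Lambda\Phi\,\vec X)\,Y\cong\Phi(\vec X,Y)$ naturally.
\end{lemma}

\begin{proof}
Put $S=P'(|\vec X|)$, so that $S(Y,\vec Z)\cong\Phi(\vec X,Y)(\vec Z)$. The right-hand side is a functor of $(Y,\vec Z)$, and we transport this structure to $S$. Equation~\eqref{eq:action} holds in $Y$ because $\Phi$ is tracked, and in $\vec Z$ because $\Phi(\vec X,Y)$ is a container. This defines $\Lambda\Phi\,\vec X$. On morphisms, $\Lambda\Phi\,\vec f$ has components $\Phi(\vec f,\id_Y)$. If $\vec\varphi$ is strict, then $P'(\vec\varphi)\cdot|Y|$ corresponds to $P(\vec\varphi,\id)$, which induces $\Phi(\vec\varphi,\id_Y)$. So $P'(\vec\varphi)$ is strict and induces $\Lambda\Phi\,\vec\varphi$.
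\end{proof}

\section{Initial algebras at all kinds}\label{sec:init}

In this section we fix a container $H$ of kind $\kappa\to\kappa$ and put $W=\W(|H|)$, with its invertible structure map $\ini:|H|\cdot W\to W$. We present $W$ as a split quotient of containers, deduce that it carries an action, and prove that it is an initial $H$-algebra in $\C_\kappa$.

\subsection{Approximations}

Let $Z$ be the W-type whose nodes are the $u:T1$, with branches $L(u)$. Since the containers of kind $\kappa$ form a type, we can define them by recursion on $Z$.

\begin{definition}\label{def:approx}
For $z=\wsup(u,f)$ and $z'=\wsup(u',f')$ in $Z$, define containers
\[
Q_z=H\Big(\sum_{l:L(u)}Q_{fl}\Big),\qquad
R_{z,z'}=H\Big(\sum_{l:L(u)}\ \sum_{l':L(u')}R_{fl,f'l'}\Big).
\]
Define $r:|R_{z,z'}|\to|Q_z|$ recursively, by applying $|H|\cdot(-)$ to the map that sends the summand $(l,l')$ to the summand $l$ by $r$. Define $r':|R_{z,z'}|\to|Q_{z'}|$ symmetrically. Finally, define maps of families
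\[
q_z=|H|\cdot[\,p_{fl}\,]_l:|Q_z|\to|H|\cdot W,\qquad
p_z=\ini\circ q_z:|Q_z|\to W,
\]
where square brackets denote copairing.
\end{definition}

The maps $r$ and $r'$ are strict, by Lemma~\ref{lem:app} and induction.

\begin{lemma}\label{lem:split}
The map $[p_z]_z:\sum_z|Q_z|\to W$ has a section, and $(r,r')$ exhibits $|R_{z,z'}|$ as the pullback of $p_z$ and $p_{z'}$.
\end{lemma}

\begin{proof}
By induction on $w$ in $W$, we define $z(w):Z$ and an element $a(w)$ of $|Q_{z(w)}|$ that $p_{z(w)}$ sends to $w$. Let $w=\ini(t,s,(w_l)_l)$, and let $u:T1$ be the shape of $t$. Put
\[
z(w)=\wsup(u,\ l\mapsto z(w_l)),\qquad a(w)=\big(t,s,(l,a(w_l))_l\big).
\]
Then $q_{z(w)}\,a(w)=(t,s,(w_l)_l)$ by the inductive hypothesis, as required.

The second claim is proved by induction on $z$, for all $z'$. Sums are stable under pullback, so the inductive hypothesis makes $\sum_{l,l'}|R_{fl,f'l'}|$ the pullback of $[p_{fl}]_l$ and $[p_{f'l'}]_{l'}$. The functor $|H|\cdot(-)$ preserves this pullback, and $\ini$ is invertible.
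\end{proof}

\begin{corollary}\label{cor:descent}
Fix arguments $\vec X$ for the kind $\kappa$. The maps $p_z:Q_z(\vec X)\to W(\vec X)$ are jointly epic. Maps $h_z:Q_z(\vec X)\to Y$ factor through them, by a single map $W(\vec X)\to Y$, if and only if $h_z\circ r=h_{z'}\circ r'$ for all $z,z'$.
\end{corollary}

\begin{proof}
The functor $S\mapsto S(\vec X)$ preserves sums and pullbacks. So $\sum_zQ_z(\vec X)\to W(\vec X)$ is a split epimorphism with kernel pair $\sum_{z,z'}R_{z,z'}(\vec X)$. A split epimorphism is the coequaliser of its kernel pair.
\end{proof}

\begin{proposition}\label{prop:action}
There is a unique action on $W$ for which every $p_z$ is strict. For this action, $\ini$ is a strict map from $HW$ to $W$.
\end{proposition}

\begin{proof}
Let $\vec g:\vec X\to\vec Y$ be a tuple of morphisms. Since $r$ and $r'$ are strict,
\[
p_z\circ Q_z(\vec g)\circ r
=p_z\circ r\circ R_{z,z'}(\vec g)
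=p_{z'}\circ r'\circ R_{z,z'}(\vec g)
=p_{z'}\circ Q_{z'}(\vec g)\circ r' .
\]
By Corollary~\ref{cor:descent} there is a unique $W(\vec g)$ with $W(\vec g)\circ p_z=p_z\circ Q_z(\vec g)$ for all $z$. The functor laws and~\eqref{eq:action} hold in each $Q_z$. They therefore hold in $W$ after composition with each $p_z$, and these maps are jointly epic.

Now $[p_{fl}]_l$ is strict, and so is $q_z$ by Lemma~\ref{lem:app}(2). Since $\ini$ is invertible, the $q_z$ are jointly epic at each $\vec X$. As both $q_z$ and $\ini\circ q_z=p_z$ are natural, $\ini$ is natural.
\end{proof}

We write $\mu H$ for the container $W$ with this action.

\subsection{Initiality}

\begin{proposition}\label{prop:init}
The algebra $\ini:H(\mu H)\to\mu H$ is initial in $\C_\kappa$.
\end{proposition}

\begin{proof}
Let $g:HG\to G$ be any morphism. Define morphisms $h_z:Q_z\to G$ by recursion:
\begin{equation}\label{eq:hz}
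h_{\wsup(u,f)}=g\circ H[h_{fl}]_l .
\end{equation}
We show that $h_z\circ r=h_{z'}\circ r'$ by induction on $z$. By Lemma~\ref{lem:app}(2), the morphism $r$ is the image under the functor $H$ of the morphism between coproducts described in Definition~\ref{def:approx}, and likewise for $r'$. Hence
\[
h_z\circ r=g\circ H[h_{fl}\circ r]_{l,l'}=g\circ H[h_{f'l'}\circ r']_{l,l'}=h_{z'}\circ r' .
\]
Corollary~\ref{cor:descent} gives unique maps $h:W(\vec X)\to G(\vec X)$ with $h\circ p_z=h_z$. They are natural in $\vec X$, because the $p_z$ and $h_z$ are natural and the $p_z$ are jointly epic.

For any morphism $k:\mu H\to G$ and $z=\wsup(u,f)$, we have
\[
k\circ\ini\circ q_z=k\circ p_z,\qquad g\circ Hk\circ q_z=g\circ H[k\circ p_{fl}]_l .
\]
The $q_z$ are jointly epic, so $k$ is an algebra morphism if and only if the family $k\circ p_z$ satisfies~\eqref{eq:hz}. By induction on $z$, this holds if and only if $k\circ p_z=h_z$ for all $z$, that is, $k=h$.
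\end{proof}

Initiality makes $H\mapsto\mu H$ a functor $\C_{\kappa\to\kappa}\to\C_\kappa$. To use it inside further fixed points we need the following.

\begin{proposition}\label{prop:tracked}
The functor $\mu$ is tracked by $\W$.
\end{proposition}

\begin{proof}
Let $\psi:|H|\to|H'|$ be strict, and use primes for the data built from $H'$. The map $\W(\psi)$ satisfies
\begin{equation}\label{eq:Wpsi}
\W(\psi)\circ\ini=\ini'\circ(\psi\cdot\W(\psi)).
\end{equation}
Define $\psi_z:|Q_z|\to|Q'_z|$ by $\psi_{\wsup(u,f)}=\psi\cdot\sum_l\psi_{fl}$. By induction, using Lemma~\ref{lem:app} and~\eqref{eq:Wpsi}, each $\psi_z$ is strict and $\W(\psi)\circ p_z=p'_z\circ\psi_z$. Since the $p_z$ are strict and jointly epic, $\W(\psi)$ is strict. By Lemma~\ref{lem:app}(2), equation~\eqref{eq:Wpsi} now says that $\W(\psi)$ induces the algebra morphism $\mu\bar\psi$.
\end{proof}

\begin{theorem}\label{thm:main}
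Let $\E$ be a Martin-L\"of category and $\mathcal F$ a finite set of terms closed under subterms. There are internal categories $\C_\kappa$, for the kinds of $\mathcal F$, with the following properties.
\begin{enumerate}
\item $\C_{o_I}$ is a full internal subcategory of the $I$-families. It can be chosen to contain any finitely many given families, which may depend on parameters.
\item There is a full and faithful functor $\C_{\kappa\to\kappa'}\to[\C_\kappa,\C_{\kappa'}]$.
\item Each term $e$ of $\mathcal F$ denotes an internal functor $\sem e$ of its variables. Up to natural isomorphism, $P$, $\sum$ and $\prod$ are computed in $\E$, application is evaluation, and abstraction is currying.
\item At every kind and for all values of the variables, $\sem{\mu\,e}$ is an initial algebra of the endofunctor $\sem e$. At base kinds, $\sem{\nu\,e}$ is a final coalgebra.
\item A closed term of kind $o_I\to o_J$ denotes the restriction of a polynomial functor. This polynomial does not depend on the families given in (1).
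\end{enumerate}
\end{theorem}

\begin{proof}
Take the categories of Definition~\ref{def:C}. Then (1) holds by the choice of $V$, and (2) is Lemma~\ref{lem:app}(1).

By induction on $e$ we define $\sem e$ as a functor tracked by $P_e$. All formers other than fixed points are covered by Section~\ref{ssec:tracked}. For $\mu\,e$, compose $\sem e$ with the functor $\mu$ and use Propositions~\ref{prop:init} and~\ref{prop:tracked}. A container $H$ of kind $o_I\to o_I$ acts as $|H|\cdot(-)$, so it has the final coalgebra $\M(|H|)$. The resulting functor is tracked by $\M$, since $\M(\psi)$ is the coalgebra morphism induced by $\psi$. This interprets $\nu$, and proves (3) and (4).

The polynomial in (5) is $P_e\cdot(-)$, which was defined before $V$ was chosen.
\end{proof}

\begin{remark}\label{rem:scope}
The functor in (2) cannot in general be an equivalence with the category of all endofunctors of $\E$. In a non-degenerate topos, the double power object functor has no fixed point, so the term $\lambda F.\,\mu\,F$ would have no denotation. The restriction concerns objects only. Any further definable constructor can be added to $\mathcal F$, and every natural transformation may then serve as an algebra structure on it.

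The type $V$ is needed because $Q_z$, $R_{z,z'}$ and $h_z$ are defined by recursion. If $\E$ has a universe closed under sums and products that contains the families listed in Section~\ref{ssec:calc}, that universe can be used as $V$.
\end{remark}

\section{Coinductive nested types}\label{sec:nested}

We now consider unknowns that are functors between categories of families. Here no smallness condition is needed, and greatest fixed points are available as well. We first isolate a property of operators that yields both fixed points, and then show that fixed points inherit it. The result is Theorem~\ref{thm:nested}.

\subsection{Nested expressions}

In this section a \emph{functor $I\to J$} is a fibred functor from $I$-families to $J$-families. It acts in every context and commutes with substitution, and natural transformations are understood in the same way. By the Yoneda lemma, the natural transformations out of a polynomial functor form a type. \emph{Nested expressions} are given by
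\[
e::=F\mid P\mid e'\circ e\mid e\oplus e'\mid D\otimes e\mid\mu F.e\mid\nu F.e .
\]
Each expression has a sort $I\to J$, and $P$ is any polynomial functor. If $e:I\to J$ and $e':I'\to J'$, then $e\oplus e':I+I'\to J+J'$ acts on the two summands separately. The expression $D\otimes e:D\times I\to D\times J$ acts as $e$ over each $d:D$. In a fixed point, $F$ and $e$ have the same sort. Together with suitable constants, $\oplus$ and $\otimes$ give finite and dependent sums and products. For example,
\[
\mathsf{Bush}=\mu F.\ P\circ(\mathsf{Id}\oplus(F\circ F))\circ\Delta,
\]
where $P(X,Y)=1+X\times Y$ and $\Delta X=(X,X)$.

\begin{remark}
The operators so defined need not preserve limits of chains, even on sets. Consider the operator sending $F$ to the constant functor $\mu Y.FY$. The functors $F_nY=1+Y^n$, with the projections, have limit $1+Y^{\mathbb N}$. Take the $\mathbb N$-branching tree whose inner nodes lie along the single path $0,1,2,\dots$. It is not well-founded, but it becomes finite when only the first $n$ children of each node are kept. So it lies in $\lim_n\mu F_n$ and not in $\mu\lim_nF_n$.
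\end{remark}

\subsection{Tame operators}

Fix an alphabet. Define $\cut_n:TX\to TX$ by recursion on $n$. The map $\cut_0$ is constant at $\nil$, and $\cut_{n+1}$ keeps the root and applies $\cut_n$ to the immediate subtrees. Write $t=_nt'$ for $\cut_nt=\cut_nt'$, and extend this pointwise to maps.

\begin{lemma}\label{lem:metric}\leavevmode
\begin{enumerate}
\item If $t=_nt'$ for all $n$, then $t=t'$.
\item If $t_n=_nt_{n+1}$ for all $n$, then there is $t$ with $t=_nt_n$ for all $n$.
\item If $t=_nt'$ and $k=_nk'$, then $t[k]=_nt'[k']$ and $\delta t=_{n+1}\delta t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation in the hypothesis is a bisimulation. (2) The trees $t_{n+1}$ all have the same root, and their subtrees on each branch form another sequence of the same kind. This defines $t$ by corecursion, and $t=_nt_n$ follows by induction on $n$. (3) Use induction on $n$.
\end{proof}

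Write $\sem S$ for the functor $S\cdot(-)$, and $\TT$ for $\sem1$. Thus $\TT(X)_j=T(\Sigma X)$, where $\Sigma X=\sum_iX_i$, and every $\sem S$ has a transformation $\sem!$ to $\TT$.

Let $\theta:G\to\TT$ be natural and let $Y$ be a type. Regard $TY$ as a constant family, and define
\[
\ev_Y\theta:G(TY)\to TY,\qquad g\mapsto\theta(g)[(i,t)\mapsto t].
\]
For $k:\Sigma X\to TY$, naturality of $\theta$ gives
\begin{equation}\label{eq:ev}
(\ev_Y\theta)(Gk\,g)=\theta(g)[k].
\end{equation}
Taking $Y=\Sigma X$ and $k=\leaf$, we recover $\theta$ from its evaluations.

An \emph{operator} is a functor $\Phi$ from tuples of polynomial functors to polynomial functors, stable under change of context.

\begin{definition}\label{def:tame}
An operator $\Phi$ is \emph{tame} if it satisfies the following two conditions.
\begin{enumerate}
\item It comes with a polynomial $\hat\Phi$ and a natural isomorphism $\Phi\sem{\vec S}\cong\sem{\hat\Phi\vec S}$.
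\end{enumerate}
Let $c_\Phi=\sem!:\Phi(\vec\TT)\to\TT$. For $\theta_i:G_i\to\TT$, put $\Phi^\sharp\vec\theta=c_\Phi\circ\Phi\vec\theta:\Phi\vec G\to\TT$.
\begin{enumerate}\setcounter{enumi}{1}
\item For all $Y$ and $n$, if $\ev_Y\theta_i=_n\ev_Y\theta'_i$ for every $i$, then $\ev_Y\Phi^\sharp\vec\theta=_n\ev_Y\Phi^\sharp\vec\theta'$.
\end{enumerate}
The operator is \emph{guarded} if the conclusion of (2) holds with $n+1$ in place of $n$.
\end{definition}

By naturality in (1), the transformation $\sem!:\sem{\hat\Phi\vec S}\to\TT$ is $\Phi^\sharp(\sem!,\dots,\sem!)$. A tame operator can always be made guarded. For this, replace $\hat\Phi$ by its sum along the map $(j,t)\mapsto(j,\delta t)$. Since $L(\delta t)\cong L(t)$, condition (1) persists, and $\Phi^\sharp$ becomes $\delta\circ\Phi^\sharp$.

\begin{lemma}\label{lem:tame}
Variables and coded constants are tame. Tame operators are closed under $\circ$, $\oplus$ and $D\otimes(-)$.
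\end{lemma}

\begin{proof}
Variables are immediate. For a constant $\sem S$, the map $\ev_Y\Phi^\sharp\vec\theta$ sends $(t,s,x)$ to $t[l\mapsto x_l]$, whatever $\vec\theta$ is. For $\oplus$ and $D\otimes(-)$, keep the trees and relabel their leaves with the new sorts. The evaluation is then computed separately over each summand, or over each $d:D$.

For composition,~\eqref{eq:graft} gives $\sem{S'}\circ\sem S\cong\sem{S''}$. An element of $S''$ over $(m,t'[l\mapsto t_l])$ consists of the trees $t'$ and $t_l$, an element of $S'(m,t')$, and elements of $S(t'(l),t_l)$ for $l:L(t')$. This is polynomial in $(S',S)$, which proves (1). With these trees, $(\Phi'\circ\Phi)^\sharp\vec\theta$ sends $x$ to $(\Phi'^\sharp\vec\theta)(x)[\Phi^\sharp\vec\theta]$. Associativity of grafting and~\eqref{eq:ev} yield
\begin{equation}\label{eq:comp}
\big(\ev_Y(\Phi'\circ\Phi)^\sharp\vec\theta\big)(x)
=(\Phi'^\sharp\vec\theta)(x)\big[\ev_Y\Phi^\sharp\vec\theta\big]
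=\big(\ev_Y\Phi'^\sharp\vec\theta\big)\big((\Phi'\vec G)(\ev_Y\Phi^\sharp\vec\theta)\,x\big).
\end{equation}
To prove (2), first replace $\vec\theta$ by $\vec\theta'$ under $\Phi^\sharp$, using the middle term and Lemma~\ref{lem:metric}(3). Then replace it under $\Phi'^\sharp$, using the last term.
\end{proof}

\subsection{Least and greatest fixed points}

In the next two results, $\Phi$ is a guarded operator of one variable, whose argument and value have the same sort.

\begin{lemma}\label{lem:banach}
For every coalgebra $\gamma:G\to\Phi G$ there is a unique $\theta:G\to\TT$ such that $\theta=\Phi^\sharp\theta\circ\gamma$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be constant at $\nil$, and put $\theta_{n+1}=\Phi^\sharp\theta_n\circ\gamma$. For each $Y$, induction on $n$ gives $\ev_Y\theta_n=_n\ev_Y\theta_{n+1}$. Hence $\theta_n=_n\theta_{n+1}$ by~\eqref{eq:ev}. Let $\theta$ be the pointwise limit. By Lemma~\ref{lem:metric} it is natural, and $\ev_Y\theta=_n\ev_Y\theta_n$. It follows that $\Phi^\sharp\theta\circ\gamma=_{n+1}\theta_{n+1}=_{n+1}\theta$ for all $n$, so $\theta$ is a solution. If $\theta'$ is another, then $\ev_Y\theta=_n\ev_Y\theta'$ by induction on $n$, and so $\theta=\theta'$.
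\end{proof}

\begin{proposition}\label{prop:fix}
Let $W$ and $M$ be the initial algebra and the final coalgebra of $\hat\Phi$. Then $\sem W$ is an initial $\Phi$-algebra and $\sem M$ is a final $\Phi$-coalgebra.
\end{proposition}

\begin{proof}
For a functor $G$, put $NG(j,t)=G(L(t))_j$, where $L(t)$ is an $I$-family through its labels. By the Yoneda lemma, transformations $h:\sem S\to G$ correspond naturally to maps $\hat h:S\to NG$. Let $\varepsilon:\sem{NG}\to G$ correspond to the identity. Given $g:\Phi G\to G$, let $\hat g:\hat\Phi NG\to NG$ correspond to $g\circ\Phi\varepsilon$. For $h:\sem W\to G$, the transformations $h\circ\sem\ini$ and $g\circ\Phi h$ correspond to $\hat h\circ\ini$ and $\hat g\circ\hat\Phi\hat h$. These agree for exactly one $\hat h$.

For finality we use a different correspondence. Given $\theta:G\to\TT$, let $S_\theta$ be $G(1)$, regarded as a $(J\times TI)$-family through the component of $\theta$ at $1$. Now $\sem S(X)$ is the pullback of $\TT(X)$ and $\sem S(1)$ over $\TT(1)$. So there is $v:G\to\sem{S_\theta}$ over $\theta$ such that every $h:G\to\sem S$ with $\sem!\circ h=\theta$ has the form $\sem{\check h}\circ v$, for a unique map $\check h:S_\theta\to S$.

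Let $\gamma:G\to\Phi G$ be a coalgebra, and take $\theta$ from Lemma~\ref{lem:banach}. If $h:G\to\sem M$ is a coalgebra morphism, then $\sem!\circ h$ solves the equation of that lemma, so it equals $\theta$. It is therefore enough to consider $h=\sem{\check h}\circ v$. The transformation $\Phi v\circ\gamma:G\to\sem{\hat\Phi S_\theta}$ lies over $\Phi^\sharp\theta\circ\gamma=\theta$. Hence it is $\sem{\check\gamma}\circ v$ for a coalgebra $\check\gamma:S_\theta\to\hat\Phi S_\theta$. We get
\[
\sem\out\circ h=\sem{\out\circ\check h}\circ v,\qquad
\Phi h\circ\gamma=\sem{\hat\Phi\check h\circ\check\gamma}\circ v .
\]
So $h$ is a coalgebra morphism if and only if $\check h$ is, and there is exactly one such $\check h$.
\end{proof}

\begin{theorem}\label{thm:nested}
In a Martin-L\"of category, every nested expression denotes an operator on polynomial functors. The expressions $\mu F.e$ and $\nu F.e$ denote initial algebras and final coalgebras in the category of polynomial functors and all natural transformations. If $e$ contains no fixed points and $F$ is its only variable, they are initial and final among all functors.
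\end{theorem}

\begin{proof}
We show by induction that each expression denotes an operator that is tame for every alphabet containing the arities of its constants. By Lemma~\ref{lem:tame}, only fixed points remain. Let the body denote $\Phi(F,\vec K)$, which we may take to be guarded.

Given polynomial functors $\vec K$, enlarge the alphabet so that $\vec K\cong\sem{\vec S}$. Then $\Phi(-,\vec K)$ is guarded, with polynomial $\hat\Phi(-,\vec S)$. Proposition~\ref{prop:fix} provides its initial algebra and its final coalgebra. Let $\Psi\vec K$ be either of them, with structure isomorphism $\iota:\Phi(\Psi\vec K,\vec K)\to\Psi\vec K$. The universal property holds in every context and makes $\Psi$ an operator.

Return to the original alphabet. By Proposition~\ref{prop:fix}, $\Psi\sem{\vec S}$ is represented, naturally in $\vec S$, by the corresponding fixed point of $\hat\Phi(-,\vec S)$. This is polynomial in $\vec S$ by Theorem~\ref{thm:known}, so Definition~\ref{def:tame}(1) holds. At $\vec\TT$, the isomorphism $\iota$ comes from a map of families, so $c_\Psi\circ\iota=\Phi^\sharp(c_\Psi,\id)$. Naturality of $\iota$ then gives
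\[
\Psi^\sharp\vec\theta\circ\iota=\Phi^\sharp(\Psi^\sharp\vec\theta,\vec\theta).
\]
Suppose that $\ev_Y\theta_i=_n\ev_Y\theta'_i$ for all $i$. Since $\Phi$ is guarded and $\iota$ is invertible, induction on $m\le n$ gives $\ev_Y\Psi^\sharp\vec\theta=_m\ev_Y\Psi^\sharp\vec\theta'$. Thus $\Psi$ is tame.

Finally, let $e$ be free of fixed points, with $F$ as its only variable. Then $\Phi$ acts on all functors. The proofs of Lemmas~\ref{lem:tame} and~\ref{lem:banach} and of Proposition~\ref{prop:fix} apply to an arbitrary $G$, except for one step. The sequence $\theta_n$ was defined by recursion, and the transformations $G\to\TT$ need not form a type.

We define their evaluations instead. The proof of Lemma~\ref{lem:tame}, with the last term of~\eqref{eq:comp} and the final $\delta$, expresses $\ev_Y\Phi^\sharp\theta$ as $\Gamma_Y(\ev_Y\theta)$. Here $\Gamma_Y$ is an operation defined on all maps $a:G(TY)\to TY$. Let $a^Y_0$ be constant at $\nil$, and put $a^Y_{n+1}=\Gamma_Y(a^Y_n)\circ\gamma$.

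For $k:Y\to TY'$, say that $a$ and $a'$ \emph{commute with $k$} if $(-)[k]\circ a=a'\circ G((-)[k])$. Each clause in the definition of $\Gamma$ preserves this relation; for constants this is associativity of grafting. By induction on $n$, the maps $a_n^Y$ and $a_n^{Y'}$ commute with every $k$.

Define $\theta_n$ at $X$ to be $a_n^{\Sigma X}\circ G(\leaf)$. Commutation with relabellings shows that $\theta_n$ is natural. Commutation with the projection $I\times TY\to TY$ shows that $\ev_Y\theta_n=a_n^Y$. Hence $\theta_{n+1}$ and $\Phi^\sharp\theta_n\circ\gamma$ have the same evaluations, and they are equal. This is the required sequence.
\end{proof}

\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:nested} hold in every topos with a natural numbers object. They also hold in the category of setoids over the type theory of~\cite{Emm21}, once that theory is extended so that setoids have disjoint finite sums.
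\end{corollary}

\begin{proof}
Such toposes have W-types by~\cite{MP00}. Setoids are locally cartesian closed and have W-types by~\cite{Emm21}.
\end{proof}

\end{document}
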